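\documentclass[10pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\H{\mathbb{H}}
\def\R{\mathbb{R}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\OC{\mathcal{C}}
\def\CL{\mathcal{K}}
\def\eps{\varepsilon}
\def\con{\leftrightarrow}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{Asymptotics of connectivity and visibility in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\footnotetext{{\em 2020 Mathematics Subject Classification.} Primary 60K35,
Secondary 60D05, 82B43}

\begin{abstract}
In hyperbolic space of any dimension $d\ge2$, take the covered set or the vacant
set of a Poisson Boolean model with bounded radii, or the black set of
Poisson--Voronoi percolation. Consider the probability that some path inside this
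set leads from a fixed point to distance $r$. We show that at the critical point
this probability is of order $1/r$, and we find its order uniformly in a
neighborhood of the critical point. We also show that the critical exponents
$\beta$, $\gamma$ and $\delta$ exist and take their mean-field values $1$, $1$ and
$2$. The proofs do not use the BK inequality. Tykesson and Calka proved the $1/r$
law for straight paths in the vacant set of the plane, and left the covered set
open. Our method settles that question too, in every dimension.
\end{abstract}

\section{Introduction}\label{intro}

Place a ball of bounded random radius at every point of a homogeneous Poisson
process in the hyperbolic space $\H^d$, and fix a base point $o$. One can try to
get far away from $o$ inside the vacant set or inside the covered set, and one can
do so along a geodesic or along an arbitrary path. Each of these problems has a
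critical intensity, and we want to know the probability of reaching distance $r$ at
and near that intensity.

For geodesics this is the visibility problem, whose phase transition was found by
Lyons \cite{Lyons} and by Benjamini, Jonasson, Schramm and Tykesson \cite{BJST}.
Tykesson and Calka \cite{TC} showed that visibility in the vacant set of $\H^2$
behaves like a branching process. The critical probability of seeing to distance
$r$ is of order $1/r$, the probability of seeing to infinity vanishes linearly at
the critical point, and the mean visible area has a simple pole there. Related
results for Poisson hyperplanes are in \cite{BGR,BT}. The upper bound in \cite{TC}
uses the circular order of the directions and an exact conditional independence.
For the covered set, only lower bounds were obtained there.

For arbitrary paths, the question is that of the critical behavior of continuum
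percolation. For Bernoulli percolation on hyperbolic graphs, mean-field behavior is
known from work of Madras and Wu \cite{MW} and Hutchcroft \cite{H19,H20}. Dickson
and Heydenreich \cite{DH} proved $\beta=\gamma=1$ and $\delta=2$ for random
connection models in $\H^2$ and $\H^3$, which include the covered set with a fixed
radius. They left $d\ge4$ open, and they noted that no exponents had been derived
for the Poisson--Voronoi percolation of Benjamini and Schramm \cite{BS} in $\H^2$.
These works rely on the independence of edges, through tools such as the BK
inequality. In the vacant set and in Voronoi percolation, disjoint paths can depend
on the same Poisson points, so those tools do not apply directly.

We show that the whole picture of \cite{TC} holds for arbitrary paths, in every
dimension, for the covered set, the vacant set and Voronoi percolation. Two
estimates take the place of the BK inequality. The first says that a connection
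passes close to any given point of the geodesic between its ends, so that
connection probabilities factorize up to constants. The second is an elementary
consequence of positive correlations. It says that a long connection picks up many
side branches, with conditional probability close to one. The second estimate needs
no order on the directions, and it also gives the missing upper bound for
visibility in the covered set. All our estimates hold up to constant factors. We do
not obtain exact asymptotics, and we do not treat unbounded radii.

Section~\ref{notation} defines the models and states the results. In
Section~\ref{estimates} we estimate connection probabilities in terms of the decay
rate $\alpha$ of the two-point function. In Section~\ref{nearcritical} we find how
$\alpha$ depends on the parameter, which completes the proofs of
Theorems~\ref{main} and~\ref{exponents}. Section~\ref{visibility} deals with
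visibility.

\section{Notation and main results}\label{notation}

Let $d\ge2$ and put $n=d-1$. We write $\dist$ and $\vol$ for distance and volume in
$\H^d$, and $B(x,r)$ for the closed ball. Let $X^+$ and $X^-$ be independent
homogeneous Poisson processes with intensities $\lambda_+(p)$ and $\lambda_-(p)$,
and let $X$ be their union, with the signs kept as marks. The points also carry
i.i.d.\ radii $R_x\in(0,R_0]$. We consider the following random closed sets $Z$.
\begin{itemize}
\item[(C)] \emph{The covered set.} Here $p>0$, $\lambda_+=p$, $\lambda_-=0$ and
$Z=\bigcup_{x\in X^+}B(x,R_x)$.
\item[(W)] \emph{The vacant set.} Here $p>0$, $\lambda_+=0$, $\lambda_-=1/p$ and
$Z$ is the closure of the complement of $\bigcup_{x\in X^-}B(x,R_x)$.
\item[(V)] \emph{Voronoi percolation} with a fixed intensity $\lambda>0$. Here
$0<p<1$, $\lambda_+=p\lambda$, $\lambda_-=(1-p)\lambda$ and
$Z=\{z:\dist(z,X^+)\le\dist(z,X^-)\}$.
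\end{itemize}
In each case $Z$ grows stochastically with $p$. We write $A\con T$ if a path in $Z$
joins $A$ to $T$. Let $\CL=\{z:o\con z\}$ be the cluster of $o$, and put
$$q(r)=\P[o\con\partial B(o,r)],\qquad \theta=\lim_{r\to\infty}q(r),\qquad
p_c=\inf\{p:\theta(p)>0\}.$$
The point $p_c$ lies in the interior of the parameter interval. For (C) and (W)
this is a standard comparison with finitely dependent site percolation, and for (V)
it is shown in \cite{BDRS}. Let $\tau(r)=\P[x\con y]$, where $\dist(x,y)=r$. We
will see that the limit
$$\alpha=\alpha(p)=-\lim_{r\to\infty}r^{-1}\log\tau(r)$$
exists. We add a subscript $p$ when the parameter has to be shown.

Except in the results on visibility, $p$ stays in a fixed compact neighborhood of
$p_c$. The letters $c$ and $C$ stand for positive constants that depend on $d$ and
the model but not on $p$, and that may change from line to line. The notation
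$g=\Theta(g')$ means $cg'\le g\le Cg'$.

\begin{theorem}\label{main}
Let $d\ge2$ and consider any of the models (C), (W) and (V). Then
$\alpha(p_c)=d-1$. There is $\eps>0$ such that, uniformly in $|p-p_c|\le\eps$ and
$r\ge1$,
$$|\alpha(p)-\alpha(p_c)|=\Theta(|p-p_c|),\qquad \tau(r)=\Theta(e^{-\alpha r}),$$
and
\begin{equation}\label{maineq}
q(r)=\left\{\begin{array}{ll}
\Theta\big((p_c-p)\,e^{-(\alpha-d+1)r}\big), & p\le p_c-1/r,\\[2pt]
\Theta(1/r), & |p-p_c|\le1/r,\\[2pt]
\Theta(p-p_c), & p\ge p_c+1/r.
\end{array}\right.
\end{equation}
\end{theorem}

The next result says that $\beta=1$, $\gamma=1$ and $\delta=2$.

\begin{theorem}\label{exponents}
In the same setting,
\begin{align*}
\theta(p)&=\Theta(p-p_c), && p_c\le p\le p_c+\eps,\\
\E_p[\vol(\CL)]&=\Theta\big((p_c-p)^{-1}\big), && p_c-\eps\le p<p_c,\\
\P_{p_c}[\vol(\CL)\ge s]&=\Theta(s^{-1/2}), && s\ge1.
\end{align*}
\end{theorem}

Now write $\OC$ for the covered set at a fixed intensity, and let $f(r)$ be the
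probability that it contains a given segment of length $r$. There is $\alpha'$ with
$f(r)=\Theta(e^{-\alpha'r})$; see \cite{BJST} and Section~\ref{visibility}. Let
$\mathfrak V'$ be the supremum of the lengths of the segments that start at $o$ and
lie in $\OC$. For $d=2$, the upper bounds below are the ones left open in
\cite[Section 4.2]{TC}. The constants may depend on the intensity.

\begin{theorem}\label{covered}
For every $d\ge2$ and all $r\ge1$,
$$\P[\mathfrak V'\ge r]=\left\{\begin{array}{ll}
\Theta(1/r), & \alpha'=d-1,\\[2pt]
\Theta\big(e^{-(\alpha'-d+1)r}\big), & \alpha'>d-1.
\end{array}\right.$$
\end{theorem}

\subsection{Properties of the models}

An event is \emph{increasing} if it is preserved by adding points to $X^+$ and by
removing points from $X^-$. By the Harris inequality for Poisson processes
\cite[Chapter 20]{LP}, increasing events are positively correlated. This remains
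true after conditioning on $X\cap U$, for any Borel set $U$.

To describe the range of dependence, put $\rho(z)=R_0+1$ in (C) and (W), and
$\rho(z)=\dist(z,X)$ in (V). For $U\subset\H^d$ let
$$Z_U=\{z\in Z:B(z,\rho(z))\subset U\}.$$
Besides isometry invariance, we use the following properties.
\begin{itemize}
\item[(P1)] The function $\rho$ is $1$-Lipschitz, the event $\{\rho(z)\le s\}$ is
determined by $X\cap B(z,s)$, and $\P[\rho(z)>s]\le C\exp(-ce^s)$.
\item[(P2)] The set $Z_U$ is an increasing function of $X\cap U$.
\item[(P3)] There is a constant $c_0$ such that, for every $s$, the event
$\{B(x,s)\subset Z_{B(x,s+c_0)}\}$ has probability at least $c(s)>0$. There is also
a decreasing event of probability at least $c(s)$, determined by
$X\cap B(x,s+c_0)$, on which $Z\cap B(x,s)=\emptyset$.
\item[(P4)] The probability of an event determined by $Z\cap B(o,r)$ is continuous
in $p$.
\end{itemize}
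These are clear for (C) and (W). In (V), a point $z$ belongs to $Z_U$ exactly when
some $x\in X^+$ satisfies $B(z,\dist(z,x))\subset U$ and no point of $X^-$ is
strictly closer to $z$. This gives (P2). For (P3), ask that $B(x,s+1)$ contain
points of one sign only, and that each point of $B(x,s)$ be within distance $1$ of
one of them. Property (P4) follows from (P1) and (P2), since the law of $X$ on a
bounded set is continuous in total variation.

\subsection{Geometric facts}

Fix a point $w$ and write $|z|=\dist(w,z)$. If $|z|,|z'|\ge1$ and the angle between
$z$ and $z'$ at $w$ is $\phi$, then the law of cosines gives
\begin{equation}\label{cosines}
e^{\dist(z,z')}\ge c\,\phi^2e^{|z|+|z'|}.
\end{equation}
If $|z|\ge s+1$, then every point of $B(z,s)$ makes an angle at most $Ce^{s-|z|}$
with $z$ at $w$.

Let $\gamma$ be a unit speed geodesic with $\gamma(0)=w$. Let $\gamma(t(z))$ be the
point of $\gamma$ closest to $z$, let $u(z)=\dist(z,\gamma)$, and let $\psi(z)$ be
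the angle between $z$ and $\gamma'(0)$ at $w$. The function $t$ is $1$-Lipschitz,
its level sets are hyperplanes, and
\begin{equation}\label{tanh}
\tanh t(z)=\tanh|z|\,\cos\psi(z).
\end{equation}
If $|t(z)-t(z')|\ge1$, then
\begin{equation}\label{fermi}
\dist(z,z')\ge u(z)+u(z')+|t(z)-t(z')|-C.
\end{equation}
For a unit vector $v$ at $o$, we write $\gamma_v$ for the geodesic from $o$ in
direction $v$.

\section{Estimates in terms of $\alpha$}\label{estimates}

\subsection{A first bound on $\alpha$}

Let $s\ge1$. The ball $B(w,s)$ is covered by $e^{Cs}$ unit balls, and each of them
is joined to $w$ by a chain of at most $Cs$ unit balls. By (P3) and positive
correlations, for every set $T$,
\begin{equation}\label{harnack}
\P[B(w,s)\con T]\le e^{Cs}\,\P[w\con T].
\end{equation}
For the same reason, $1\le e^{Cs}\P[w\con T]$ if $T$ meets $B(w,s)$.

Positive correlations also give $\tau(r+s)\ge\tau(r)\tau(s)$. By Fekete's lemma
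$\alpha$ exists, $0\le\alpha\le C$, and
\begin{equation}\label{fekete}
\tau(r)\le e^{-\alpha r},\qquad
\P[B(x,1)\con B(y,1)]\le Ce^{-\alpha\dist(x,y)}.
\end{equation}
The next lemma combines the second moment argument of \cite{BJST} with a
semicontinuity argument of Hutchcroft \cite{H16}.

\begin{lemma}\label{firstbound}
If $\alpha(p)<n$, then $\theta(p)>0$. Consequently $\alpha(p_c)\ge n$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $p$. Choose $a\in(\alpha,n)$. Since paths
are compact, there are $L\ge1$ and $W$ such that
$\P[x\con y\text{ in }Z_{B(x,W)}]\ge e^{-aL}$ when $\dist(x,y)=L$. Let $A_N(v)$ be
the event that
$$\gamma_v(iL)\con\gamma_v((i+1)L)\text{ in }Z_{B(\gamma_v(iL),W)}
\qquad\text{for all }0\le i<N,$$
and let $g(N)$ be its probability. By positive correlations,
$g(N)\ge e^{-akL}g(N-k)$ for $0\le k\le N$.

Suppose that $v$ and $v'$ make an angle $\phi$. Once $iL\ge\log(1/\phi)+C$, the
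ball $B(\gamma_{v'}(iL),W)$ is disjoint from all the balls used by $A_N(v)$. Let
$k$ be the first such $i$, or $N$ if that is smaller. Then
$$\P[A_N(v)\cap A_N(v')]\le g(N)g(N-k)\le C\phi^{-a}g(N)^2.$$
The function $\phi^{-a}$ is integrable on the $n$-dimensional sphere of directions.
By the second moment method, $q(NL)\ge c$ for all $N$, and so $\theta(p)>0$.

It follows from \eqref{fekete} that $\tau_p(r)\le e^{-nr}$ for $p<p_c$. By (P4),
$\tau_p(r)$ is a supremum of continuous functions of $p$, so the same bound holds
at $p_c$.
\end{proof}

In the rest of this section we assume that
\begin{equation}\label{standing}
\alpha\ge n-1/2.
\end{equation}
This holds for $p\le p_c$. We show in Section~\ref{nearcritical} that it also holds
slightly above $p_c$.

\subsection{Factorization of connection probabilities}

Fix $w$ and write $|z|=\dist(w,z)$. For a unit vector $e$ at $w$, let $K_e(\phi)$
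be the closed cone with apex $w$, axis $e$ and half-angle $\phi$. Let
$e_1,\dots,e_k$, with $k\le3$, have mutual angles at least $2\pi/3$. The cones
$K_{e_i}(1)$ then meet only at $w$. Take non-empty compact sets
$T_i\subset K_{e_i}(1/2)$, and put
$$E_i=\big\{T_i\con B(w,1)\cup K_{e_i}(1)^c\big\},\qquad
E=E_1\cap\dots\cap E_k.$$
For an integer $m\ge1$, let $G_m$ be the event that
\begin{itemize}
\item[(a)] $\rho(z)\le\max(m,|z|)/10$ for all $z$, and
\item[(b)] for no $i$ does a path in $Z\setminus B(w,m)$ join $K_{e_i}(1/2)$ to
$K_{e_i}(1)^c$.
\end{itemize}
On $E_i\cap G_m$, the path from $T_i$ reaches $B(w,m)$ before it leaves
$K_{e_i}(1)$. Together with (a), this shows that for large $m$,
\begin{equation}\label{local}
E_i\cap G_m\subset
\big\{T_i\con B(w,m)\text{ in }Z_{B(w,2m)\cup K_{e_i}(\pi/3)}\big\}.
\end{equation}
The following lemma is an analogue of Ancona's inequality for Green functions. As
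in Gou\"ezel's proof for random walks \cite{Gouezel}, it rests on the
superexponential cost of avoiding a ball.

\begin{lemma}\label{bottleneck}
Assume \eqref{standing}. For all $m\ge1$,
$$\P[E]\le C\prod_{i}\P[w\con T_i]\qquad\text{and}\qquad
\P[E\setminus G_m]\le Ce^{-cm^2}\prod_i\P[w\con T_i].$$
\end{lemma}

\begin{proof}
Let $1/2\le\phi<\phi'\le1$. The part of $\partial K_e(\phi)$ with $j\le|z|\le j+1$
is covered by $Ce^{(n-1)j}$ unit balls centered on it. By \eqref{cosines},
\eqref{fekete} and \eqref{standing}, for integers $s\ge1$,
\begin{multline}\label{zone}
\P\big[\partial K_e(\phi)\setminus B(w,s)\con
\partial K_e(\phi')\setminus B(w,s)\big]\\
\le C(\phi'-\phi)^{-2n}\Big(\sum_{j\ge s}e^{(n-1)j}e^{-(n-1/2)j}\Big)^2
\le C(\phi'-\phi)^{-2n}e^{-s}.
\end{multline}

Let $s\ge s_0$ be an integer, where $s_0$ is a large constant, and put
$\phi_s=1/2+1/s$. Divide $[\phi_{s+1},\phi_s]$ into $2s+1$ intervals of equal
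length $\ell_s\ge cs^{-3}$. Each of the $s$ even-numbered intervals defines a
\emph{zone} around $e_i$, namely the set of points whose angle with $e_i$ lies in
that interval. Call $z$ \emph{$s$-regular} if $|z|>s$ and $\rho(z)\le|z|/5$.
Whether $z$ is an $s$-regular point of $Z$ is determined by $X\cap B(z,|z|/5)$. For
$|z|>s$, this ball lies within angle $Ce^{-4s/5}<\ell_s/3$ of $z$.

Let $F_s$ be the event that, for some $i$, each of the $s$ zones around $e_i$ is
crossed by a path of $s$-regular points of $Z$ inside the zone. Crossings of
different zones are independent, so \eqref{zone} gives
$$\P[F_s]\le3\,(Cs^{6n}e^{-s})^s\le Ce^{-s^2/2}.$$
Let $D_s$ be the event that $\rho(z)>s/10$ for some $z\in B(w,s+1)$. It is
determined by $X\cap B(w,2s)$, and $\P[D_s]\le Ce^{-s^2/2}$ by (P1).

Call $s$ \emph{good} if (a) holds with $m=s$ and $F_s$ fails. In that case every
point outside $B(w,s)$ is $s$-regular, so no path in $Z\setminus B(w,s)$ joins
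$K_{e_i}(1/2)$ to $K_{e_i}(\phi_s)^c$. In particular $G_s$ holds. If (a) fails for
$m=s$, then $D_{s'}$ occurs for some $s'\ge s$. Hence almost surely all large $s$
are good.

Next we define events $E_{i,s}$. If $T_i$ meets $B(w,3s)$, let $E_{i,s}$ be the
whole sample space. Otherwise let it be the event that $T_i$ is joined to $B(w,3s)$
by a path of $s$-regular points of $Z$ inside
$K_{e_i}(\phi_{s+1})\cap\{|z|\ge3s\}$. If $s+1$ is good and $E_i$ occurs, then
$E_{i,s}$ occurs. By \eqref{harnack},
$$\P[E_{i,s}]\le e^{Cs}\,\P[w\con T_i].$$
The event $E_{i,s}$ is determined by the points of $X$ in
$K_{e_i}(\phi_{s+1}+\ell_s/3)\setminus B(w,2s)$. Therefore the events
$E_{1,s},\dots,E_{k,s}$ and $D_s\cup F_s$ are independent.

If $m\ge s_0$ is not good, there is $s\ge m$ such that $s$ is not good and $s+1$
is. Then $D_s\cup F_s$ occurs, because a point that violates (a) for $s$ but not
for $s+1$ lies in $B(w,s+1)$. Thus
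$$\P[E,\ m\text{ is not good}]\le
\sum_{s\ge m}Ce^{-s^2/2+Cs}\prod_i\P[w\con T_i].$$
Also $\P[E,\ s_0+1\text{ is good}]\le\prod_i\P[E_{i,s_0}]$. These two bounds give
the first claim, and the second claim for $m\ge s_0$. For $m<s_0$ the second claim
follows from the first.
\end{proof}

\begin{proposition}\label{twothree}
Assume \eqref{standing}. Then $\tau(r)=\Theta(e^{-\alpha r})$, and for all $x,y,z$,
\begin{equation}\label{threepoint}
\P[x\con y\con z]\le
C\exp\Big(-\frac\alpha2\big(\dist(x,y)+\dist(y,z)+\dist(z,x)\big)\Big).
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{bottleneck} to two points and a point $w$ on the segment between
them. This gives $\tau(r+s)\le C\tau(r)\tau(s)$, and Fekete's lemma yields
$C\tau(r)\ge e^{-\alpha r}$.

For \eqref{threepoint} we may take the three points distinct. Let $w$ minimize the
sum $S$ of the distances to them. The directions from $w$ to those of the points
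that differ from $w$ make mutual angles at least $2\pi/3$. So
Lemma~\ref{bottleneck} bounds the probability by $Ce^{-\alpha S}$. By the triangle
inequality, $S$ is at least half the perimeter.
\end{proof}

\subsection{The probability of reaching distance $r$}

The next lemma replaces the conditional independence used in \cite{TC}. In our
applications $A$ is a long connection, $H_j$ says that the connection passes the
$j$th station on its way, and $S_j$ says that a side branch starts at that station.

\begin{lemma}\label{branches}
Let $\emptyset=U_0\subset U_1\subset\dots\subset U_J$ be Borel sets, and let $A$,
$H_j$ and $S_j$, $1\le j\le J$, be increasing events. Suppose that $H_j$ is
determined by $X\cap U_j$, that $S_j$ is determined by
$X\cap(U_j\setminus U_{j-1})$, and that $\P[S_j]\ge\sigma>0$. Let $M$ be the number
of $j$ for which $H_j\cap S_j$ occurs. Then for every integer $k\ge1$,
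$$\P[A,\ M<k]\le\frac{k}{J\sigma}\,\P[A]+\max_j\P[A\setminus H_j].$$
\end{lemma}

\begin{proof}
Let $B_j$ be the event that $H_i\cap S_i$ occurs for fewer than $k$ indices $i<j$.
It is determined by $X\cap U_{j-1}$ and contains $\{M<k\}$. Conditioning on
$X\cap U_{j-1}$ and using positive correlations, we get
$$\P[A\cap B_j\cap H_j\cap S_j]\ge\sigma\,\P[A\cap B_j\cap H_j]
\ge\sigma\big(\P[A,\ M<k]-\P[A\setminus H_j]\big).$$
At most $k$ of the events $B_j\cap H_j\cap S_j$ occur together. So the left sides
sum to at most $k\P[A]$.
\end{proof}

Put $\kappa=n-\alpha$ and $\Phi(r)=\int_0^re^{-\kappa s}\,ds$.

\begin{proposition}\label{radius}
Assume \eqref{standing}. Then $q(r)=\Theta(1/\Phi(r))$ for $r\ge1$. In particular,
$\theta(p)=0$ whenever $\alpha(p)\ge n$, and so $\theta(p_c)=0$.
\end{proposition}

\begin{proof}
\emph{The lower bound.} Let $y_r$ be the fraction of $\partial B(o,r)$ that belongs
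to $\CL$. Then $\E[y_r]=\tau(r)=\Theta(e^{-\alpha r})$. By \eqref{threepoint} and
\eqref{cosines},
\begin{equation}\label{secondmoment}
\E[y_r^2]\le Ce^{-\alpha r}\int_0^\pi\max(1,\phi e^r)^{-\alpha}\phi^{n-1}\,d\phi
\le Ce^{-2\alpha r}\Phi(r).
\end{equation}
Hence $q(r)\ge\E[y_r]^2/\E[y_r^2]\ge c/\Phi(r)$.

\emph{A first moment bound.} Let $r\ge0$ and $s\ge1$. Cover the sphere of
directions by at most $Ce^{nr}$ caps of angular radius $c_1e^{-r}$. For the cap
with center $v$, let $T_v$ be the corresponding part of $\partial B(o,r+s)$, and
let $A_v=\{o\con T_v\}$. By the law of sines we can choose the constant $c_1$ so
small that, for every $t\in[0,r]$, the set $T_v$ lies in the cone of half-angle
$1/2$ with apex $\gamma_v(t)$ and axis $\gamma_v'(t)$. Lemma~\ref{bottleneck} with
$w=\gamma_v(r)$ gives
\begin{equation}\label{shadow}
\P[\gamma_v(t)\con T_v]\le Ce^{-\alpha(r-t)}q(s),\qquad 0\le t\le r.
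\end{equation}
If $N$ is the number of events $A_v$ that occur, it follows that
\begin{equation}\label{firstmoment}
q(r+s)=\P[N\ge1]\le\E[N]\le Ce^{\kappa r}q(s).
\end{equation}

\emph{Side branches.} Now take $s=r$. Let $m$ be a large integer and let $r\ge30m$.
Fix $v$, and let $t(\cdot)$ be the coordinate along $\gamma_v$. For
$1\le j\le J=\lfloor r/(30m)\rfloor$ put
$$t_j=5mj,\quad w_j=\gamma_v(t_j),\quad U_j=\{t\le t_j+2m\},\quad
\Sigma_j=\{|t-t_j|\le2m\}.$$
With $U_0=\emptyset$, we have $\Sigma_j\subset U_j\setminus U_{j-1}$. Let
$$H_j=\{o\con B(w_j,m)\text{ in }Z_{U_j}\}.$$
Apply Lemma~\ref{bottleneck} at $w_j$ to the sets $\{o\}$ and $T_v$. By
\eqref{local} and \eqref{shadow},
\begin{equation}\label{miss}
\P[A_v\setminus H_j]\le Ce^{-cm^2}e^{-\alpha r}q(r).
\end{equation}

Let $e$ be a unit vector at $w_j$ orthogonal to $\gamma_v$, and let
$T=K_e(1/2)\cap\partial B(w_j,2r)$. By rotation invariance,
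$\P[w_j\con T]\ge c\,q(2r)$. By \eqref{tanh}, the set $B(w_j,2m)\cup K_e(\pi/3)$ is
contained in $\Sigma_j$. Define
$$S_j=\{B(w_j,m)\subset Z_{\Sigma_j}\}\cap
\{B(w_j,m)\con T\text{ in }Z_{\Sigma_j}\}.$$
For large $m$, Lemma~\ref{bottleneck} with $k=1$ and \eqref{local} show that the
second event has probability at least $\P[w_j\con T]/2$. By (P3) and positive
correlations,
\begin{equation}\label{success}
\P[S_j]\ge c(m)\,q(2r).
\end{equation}

By \eqref{cosines}, every point of $T$ is at distance at least $t_j+2r-C\ge2r$ from
$o$. So on $H_j\cap S_j$ the point $o$ is connected to
$\Sigma_j\cap\partial B(o,2r)$. The slabs $\Sigma_j$ lie in $\{0\le t\le r/4\}$,
and their ranges of $t$ are at least $m$ apart. By \eqref{tanh}, points of
$\partial B(o,2r)$ in different slabs make an angle at least
$ce^{-r/2}>2c_1e^{-r}$ at $o$. They cannot lie in the same cap. Hence $N\ge M$,
with $M$ as in Lemma~\ref{branches}.

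\emph{The recursion.} Lemma~\ref{branches} and
\eqref{firstmoment}--\eqref{success} give
\begin{align*}
q(2r)&\le\frac{\E[N]}{k}+\sum_v\P[A_v,\ N<k]\\
&\le Ce^{\kappa r}q(r)\Big(\frac1k+e^{-cm^2}+\frac{C(m)\,k}{r\,q(2r)}\Big).
\end{align*}
Fix $k$ and $m$ large. There are then constants $r_0$ and $C_1$ such that
\begin{equation}\label{recursion}
q(2r)\le q(r)\Big(\frac14+\frac{C_1}{r\,q(2r)}\Big)
\qquad\text{if }r\ge r_0\text{ and }\kappa r\le1.
\end{equation}
Either $rq(2r)\le4C_1$, or else $q(2r)\le q(r)/2$. In both cases
$$2r\,q(2r)\le\max\big(8C_1,\ r\,q(r)\big).$$
By induction, $q(r)\le C/r$ for all $r\ge1$ with $\kappa r\le1$.

This is the desired upper bound when $|\kappa|r\le1$. If $\kappa r>1$, then
$q(r)\le q(1/\kappa)\le C\kappa\le C/\Phi(r)$. If $\kappa r<-1$, put
$s=\max(1,1/|\kappa|)$. Then \eqref{firstmoment} gives
$$q(r)\le Ce^{\kappa(r-s)}q(s)\le C|\kappa|e^{\kappa r}\le C/\Phi(r).\qedhere$$
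\end{proof}

\section{The exponent $\alpha$ near the critical point}\label{nearcritical}

\subsection{Continuity}

We first show that $\alpha$ does not jump at $p_c$. The proof uses a
renormalization inequality of the kind introduced by Gou\'er\'e \cite{Gouere},
together with the scale invariance of the upper half-space.

\begin{lemma}\label{continuity}
We have $\alpha(p)\to\alpha(p_c)$ as $p\searrow p_c$, and $\alpha(p_c)=n$.
\end{lemma}

\begin{proof}
Consider a family of paths that all meet a fixed compact set $Q$, and let $F$ be
the event that $Z$ contains one of them. We claim that
\begin{equation}\label{usc}
\limsup_{p\to p_c}\P_p[F]\le\P_{p_c}[F].
\end{equation}
Indeed, for large $r$ such a path either stays in $B(o,r)$ or joins $Q$ to
$\partial B(o,r)$. The probabilities of both alternatives are continuous in $p$ by
(P4). At $p_c$ the second tends to $0$ as $r\to\infty$, by \eqref{harnack} and
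$\theta(p_c)=0$.

\emph{Crossings near the ideal boundary.} We use the model
$\{(x,y):x\in\R^n,\ y>0\}$, and $\|x\|$ is the Euclidean norm. For $h\le1$ and
$h'\ge0$, let $a_p(h,h')$ be the probability that $\{\|x\|=1\}$ is joined to
$\{\|x\|=2\}$ by a path in
$$Z\cap\{1\le\|x\|\le2,\ h'\le y\le h\}.$$
The part of either cylinder at heights between $e^{-j-1}$ and $e^{-j}$ is covered
by $Ce^{(n-1)j}$ unit balls. Points on the two cylinders at heights $y$ and $y'$
are at distance at least $\log(1/(2yy'))$. Since $\alpha(p_c)\ge n$, the bound
\eqref{fekete} gives $a_{p_c}(h,0)\le Ch^2$.

Cover each of the spheres $\|x\|=5/4$ and $\|x\|=7/4$ by a bounded number of
Euclidean balls of radius $1/20$ centered on it. A path as above crosses two small
shells $\{1/20\le\|x-x_i\|\le2/20\}$, with one center $x_i$ on each sphere. The
cylinders $\{\|x-x_i\|<3/20\}$, $i=1,2$, are disjoint. Horizontal translations and
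dilations are isometries, so (P2) gives
\begin{equation}\label{renorm}
a_p(h/20,h'/20)\le C_2\big(a_p(h,h')^2+\eta(h)\big).
\end{equation}
Here $\eta(h)$ is the supremum over $p$ of the probability that some $z=(x,y)$ with
$\|x\|\le2$ and $y\le h$ has $B(z,\rho(z))\not\subset\{\|x\|<3\}$. Such a point has
$\rho(z)\ge\log(1/y)$. By (P1) and a union bound over unit balls, $\eta(h)\to0$ as
$h\to0$.

Put $\zeta=1/(4C_2)$ and fix $h$ with $a_{p_c}(h,0)+C_2\eta(h)<\zeta$. A crossing
below height $h$ either stays below $h/20$ or meets the compact set
$\{\|x\|\le2,\ h/20\le y\le h\}$. By \eqref{usc} and \eqref{renorm}, there is
$p_1>p_c$ such that
$$a_p(h,h'/20)\le\zeta+C_2\,a_p(h,h')^2
\qquad\text{for all }p\in[p_c,p_1]\text{ and }h'>0.$$
Since $a_p(h,h')=0$ for $h'>h$, induction gives $a_p(h,h')\le2\zeta$ for all
$h'>0$. Paths are compact, so this also holds for $h'=0$. Put
$$b_j=\sup_{p\in[p_c,p_1]}a_p(20^{-j}h,0)\le2\zeta.$$
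By \eqref{renorm}, $b_{j+1}\le b_j/2+C_2\eta(20^{-j}h)$. Hence $b_j\to0$.

\emph{Crossings between hyperplanes.} For $L\ge4$, let $\pi_p(L)$ be the
probability that $\{t=0\}\con\{t=L\}$. Covering both hyperplanes by unit balls and
using \eqref{fermi} and \eqref{fekete}, we get
$\pi_{p_c}(L)\le Ce^{-\alpha(p_c)L}$. Realize the hyperplanes as the hemispheres of
radii $1$ and $e^L$ about the origin. A path in the region between them either
stays below height $20^{-j}h$ or meets a fixed compact set. The first alternative
has probability at most $b_j$. By \eqref{usc}, letting $j\to\infty$,
\begin{equation}\label{pilimit}
\limsup_{p\searrow p_c}\pi_p(L)\le Ce^{-\alpha(p_c)L}.
\end{equation}

A path across $\{|t|\le L+\sqrt L/2\}$ crosses the two slabs of width $L$ that make
up $\{\sqrt L/2\le|t|\le L+\sqrt L/2\}$. These crossings lie in $Z_{\{t<0\}}$ and
$Z_{\{t>0\}}$, unless $B(z,\rho(z))$ meets $\{t=0\}$ for some $z$ with
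$|t(z)|\ge\sqrt L/2$. By \eqref{fermi}, such a point has $\rho(z)\ge|z|-C$, where
$|z|\ge\sqrt L/2$ is its distance to $\gamma(0)$. So (P1) and (P2) give
\begin{equation}\label{submult}
\pi_p(2L+\sqrt L)\le\pi_p(L)^2+C\exp\big(-ce^{\sqrt L/2}\big).
\end{equation}

Let $0<a<\alpha(p_c)$ and take $L_0$ large. The last term of \eqref{submult} is
then at most $e^{-2aL}/4$ for $L\ge L_0$. By \eqref{pilimit},
$\pi_p(L_0)\le e^{-aL_0}/2$ for $p$ close to $p_c$. Put
$L_{j+1}=2L_j+\sqrt{L_j}$. Induction gives
$$\tau_p(L_j)\le\pi_p(L_j)\le\tfrac12\exp(-a2^jL_0).$$
Since $L_j\le2^jL_0(1+C/\sqrt{L_0})$, we obtain
$\alpha(p)\ge a/(1+C/\sqrt{L_0})$. As $\alpha$ is non-increasing, this proves the
first claim.

If $\alpha(p_c)>n$, then $\alpha(p)>n$ for some $p>p_c$. Proposition~\ref{radius}
then gives $\theta(p)=0$, a contradiction. With Lemma~\ref{firstbound}, this shows
that $\alpha(p_c)=n$.
\end{proof}

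From now on we fix $\eps>0$ such that \eqref{standing} holds for $|p-p_c|\le\eps$.

\subsection{Linear bounds}

In the visibility problem of \cite{TC}, the decay rate is an explicit linear
function of the intensity. Here we have no formula, but the following estimate
suffices. Its upper bound uses the relative entropy method of Dewan and Muirhead
\cite{DM}; see also \cite{H22}.

\begin{lemma}\label{linear}
For $0<|p-p_c|\le\eps$ we have $\kappa(p)/(p-p_c)=\Theta(1)$.
\end{lemma}

\begin{proof}
\emph{The lower bound.} Let $\gamma$ be a geodesic and let
$A=\{\gamma(0)\con\gamma(r)\}$. For $1\le j\le r/(5m)-1$ put $w_j=\gamma(5mj)$ and
$B_j=B(w_j,2m)$. Let $N_j$ be the decreasing event (b) at $w_j$, for the two
directions along $\gamma$. By Lemma~\ref{bottleneck} we can fix $m\ge c_0$ such
that $\P[A\cap N_j]\ge\tau(r)/2$ for all $j$.

If $N_j$ occurs and $Z\cap B(w_j,m)=\emptyset$, then $A$ fails. Write $\P_j$ for
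the conditional probability given $X\setminus B_j$. By (P3) and two uses of the
Harris inequality,
$$\P_j[A]\,\P_j[A^c]\ge c\,\P_j[A]\,\P_j[N_j]\ge c\,\P_j[A\cap N_j].$$
Let $I_j^\pm$ be the integral over $x\in B_j$ of the probability that adding $x$ to
$X^\pm$, with an independent radius, changes the indicator of $A$. The Poincar\'e
inequality for Poisson processes \cite[Chapter 18]{LP}, applied inside $B_j$, gives
$$\lambda_+I_j^++\lambda_-I_j^-\ge\E\big[\P_j[A]\,\P_j[A^c]\big]\ge c\,\tau(r).$$
Now vary the parameter inside $\bigcup_jB_j$ only. By the Margulis--Russo formula
\cite[Chapter 19]{LP}, the derivative of $\P[A]$ is
$\sum_j(\lambda_+'I_j^+-\lambda_-'I_j^-)$. In each model $\lambda_+'\ge c\lambda_+$
and $-\lambda_-'\ge c\lambda_-$, so for large $r$ this derivative is at least
$cr\tau(r)$. Raising the parameter elsewhere as well can only increase $\P[A]$.
Hence the lower right derivative of the increasing function
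$p\mapsto\log\tau_p(r)$ is at least $cr$. Integrating, dividing by $r$ and letting
$r\to\infty$, we get
$$\kappa(p')-\kappa(p)\ge c\,(p'-p)\qquad\text{for }p_c-\eps\le p<p'\le p_c+\eps.$$
Since $\kappa(p_c)=0$, the lower bound follows.

\emph{The upper bound.} Fix a locally finite partition of $\H^d$ into cells of
diameter at most $1$. Cover $B(o,r)$ by the interiors of finitely many balls
$B(x_i,1)$ with $x_i\in B(o,r)$ and $x_1=o$, using at most $Ce^{nj}$ centers in
each $B(o,j)$. To \emph{examine} the $i$th ball, reveal $X$ in the cells that meet
$B(x_i,s)$, for $s=2,3,\dots$, until $\rho(x_i)\le s-2$. This determines
$Z\cap B(x_i,1)$ and reveals a volume of at most $Ce^{n\rho(x_i)}$.

Examine the first ball. Then, as long as possible, examine a new ball that is
joined to $o$ by a path in the part of $Z$ inside the examined balls. When this
procedure stops, it has determined whether $o\con\partial B(o,r)$. Apply
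Lemma~\ref{bottleneck} with $w=x_i$, $k=1$ and $T_1=\{o\}$. It gives
$$\P_{p_c}\big[o\con B(x_i,1),\ \rho(x_i)>m/10\big]
\le Ce^{-cm^2}e^{-n\dist(o,x_i)}.$$
Summing over $m$ and $i$, we see that at $p_c$ the expected revealed volume is at
most $Cr$.

In each cell, the relative entropy of the law of $X$ under $p_c$ with respect to
its law under $p$ is at most $C(p-p_c)^2$ times the volume of the cell. By the
chain rule, the relative entropy for the whole exploration is at most
$Cr(p-p_c)^2$. The relative entropy of $P$ with respect to $Q$ is at least
$(\sqrt{P[F]}-\sqrt{Q[F]})^2$ for every event $F$. Therefore
\begin{equation}\label{entropy}
\Big|\sqrt{r\,q_p(r)}-\sqrt{r\,q_{p_c}(r)}\Big|\le Cr\,|p-p_c|,\qquad r\ge1.
\end{equation}
Take $r=\Lambda/|\kappa(p)|$ with $\Lambda$ a large constant. By
Proposition~\ref{radius}, $rq_{p_c}(r)=\Theta(1)$. The same proposition gives
$rq_p(r)\ge c\Lambda$ if $p>p_c$, and $rq_p(r)\le C\Lambda e^{-\Lambda}$ if
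$p<p_c$. So we can fix $\Lambda$ such that the left side of \eqref{entropy} is at
least $c$. This yields $|\kappa(p)|\le C|p-p_c|$.
\end{proof}

\subsection{Proofs of Theorems~\ref{main} and~\ref{exponents}}

\begin{proof}[Proof of Theorem~\ref{main}]
The statements about $\alpha$ are Lemmas~\ref{continuity} and~\ref{linear}, and the
one about $\tau$ is Proposition~\ref{twothree}. For $\kappa\ne0$ we have
$\Phi(r)=(1-e^{-\kappa r})/\kappa$, and for $\kappa=0$ we have $\Phi(r)=r$. So
\eqref{maineq} follows from Proposition~\ref{radius} and Lemma~\ref{linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exponents}]
The estimate of $\theta$ follows from \eqref{maineq} by letting $r\to\infty$. For
$p<p_c$, Fubini's theorem gives
$$\E_p[\vol(\CL)]=\Theta\Big(\int_0^\infty e^{-\alpha r}\sinh^n(r)\,dr\Big)
=\Theta(1/|\kappa|)=\Theta\big((p_c-p)^{-1}\big).$$

Now let $p=p_c$ and $r\ge1$. Since $\E[\vol(\CL\cap B(o,r))]\le Cr$, we have
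$$\P[\vol(\CL)\ge s]\le q(r)+Cr/s.$$
Taking $r=\sqrt s$ gives the upper bound. For the lower bound, let $V$ be the
volume of the part of $\CL$ in $B(o,2r)\setminus B(o,r)$. Then $\E[V]=\Theta(r)$,
and \eqref{secondmoment} with Minkowski's inequality gives $\E[V^2]\le Cr^3$. For a
small constant $c_2$,
$$\E[V;\,V\le c_2r^2]\le c_2r^2q(r)\le\E[V]/2.$$
By the Cauchy--Schwarz inequality, $\P[V>c_2r^2]\ge\E[V]^2/(4\E[V^2])\ge c/r$. Take
$r=\sqrt{s/c_2}$.
\end{proof}

We remark that $\theta>0$ and $\tau(r)\to0$ for $p_c<p\le p_c+\eps$. By positive
correlations, $k$ points that are far enough apart lie in $k$ distinct unbounded
clusters with positive probability. By ergodicity there are then infinitely many
unbounded clusters. In particular, the vacant set has a phase of non-uniqueness in
every dimension. See \cite{T} for the plane, and for the covered set with large
radius.

\section{Visibility in the covered set}\label{visibility}

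We now prove Theorem~\ref{covered}. Lemma~\ref{branches} is again the main tool. A
side branch is now a ray from $o$ that runs close to a given ray and then leaves
it, so we must control small displacements of a segment.

For $|\delta|\le1$ let $\OC^\delta=\bigcup_{x\in X}B(x,R_x+\delta)$, where a ball
of negative radius is empty. Fix an integer $L>2R_0+3$. The restrictions of these
sets to regions at distance at least $L-1$ are independent. In particular
$f(r)f(s)\le f(r+s)$ and $f(r+s+L)\le f(r)f(s)$, which gives
$ce^{-\alpha'r}\le f(r)\le e^{-\alpha'r}$ as in \cite{BJST}.

\begin{lemma}\label{margin}
For a segment $I$ of length $1$ and $0<\delta\le1$,
$$\P[I\subset\OC^{\delta},\ I\not\subset\OC^{-\delta}]\le C\sqrt\delta.$$
\end{lemma}

\begin{proof}
On this event, take $z\in I\setminus\OC^{-\delta}$ and $x\in X$ with
$R_x-\delta<\dist(z,x)\le R_x+\delta$. The ball $B(x,R_x+\delta)$ cuts a chord from
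the line through $I$. By the hyperbolic theorem of Pythagoras, some endpoint $z'$
of this chord is within $C\sqrt\delta$ of $z$.

Say that a point $y$ is \emph{near the sphere} of $x'\in X$ if
$|\dist(y,x')-R_{x'}|\le C\sqrt\delta$. A fixed point is near some sphere with
probability at most $C\sqrt\delta$. If $z'$ is not in the interior of $I$, then an
endpoint of $I$ is near the sphere of $x$. Otherwise the points of $I$ just beyond
$z'$ lie in $\OC^\delta$, so $z'\in B(x',R_{x'}+\delta)$ for some $x'\ne x$. Since
$z\notin B(x',R_{x'}-\delta)$, the point $z'$ is near the sphere of $x'$. The
expected number of chord endpoints in $I$ is at most $C$, and the Mecke formula
completes the proof.
\end{proof}

Fix a ray $\gamma$ from $o$ and put $I_k=\gamma[k,k+1]$. For integers $a$ and $b$
let
$$W(a,b)=\big\{I_k\subset\OC^{\exp(k+1-b)}\text{ for all }a\le k<b\big\},$$
which is the whole sample space if $a\ge b$. If some ray within angle $e^{-b}$ of
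$\gamma$ is covered between the distances $a$ and $b$, then $W(a',b')$ occurs for
all $a'\ge a$ and $b'\le b$.

\begin{lemma}\label{tube}
We have $\P[W(a,b)]\le Ce^{-\alpha'(b-a)}$.
\end{lemma}

\begin{proof}
By invariance it is enough to bound $g(j)=e^{\alpha'j}\P[W(0,j)]$. On $W(0,j)$,
either $\gamma[0,j]\subset\OC$, or there is a first $k$ with $I_k\not\subset\OC$.
In the second case three independent events occur: the segment $\gamma[0,k-L]$ is
covered (if $k>L$), the event of Lemma~\ref{margin} holds for $I_k$ with
$\delta=e^{k+1-j}$, and $W(k+L,j)$ holds. Writing $i=j-k$, we get
$$g(j)\le1+C\sum_{i=1}^je^{-i/2}g(i-L).$$
Since $g(j)\le1$ for $j\le0$, the discrete Gronwall inequality shows that $g$ is
bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{covered}]
Take two rays from $o$ at angle $\phi$. Beyond distance $\log(1/\phi)+C$, each is
at distance at least $L$ from the other. So both are covered up to distance $r$
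with probability at most $Ce^{-\alpha'r}\max(1,\phi e^r)^{-\alpha'}$. The lower
bounds follow by the second moment method, as in \eqref{secondmoment} and
\cite{TC}.

For the upper bounds, fix an integer $\ell$. For an integer $r\in[0,\ell]$, let
$Q(r)$ be the probability that some ray with direction in a fixed cap of radius
$e^{-(\ell-r)}$ is covered between the distances $\ell-r$ and $\ell$. Then
$\P[\mathfrak V'\ge\ell]\le CQ(\ell)$. No constant below depends on $\ell$.

Let $r\le r'\le\ell$, and put $a=\ell-r'$ and $b=\ell-r$. Let $A_v$ be the event
that some ray within angle $e^{-b}$ of $v$ is covered between $a$ and $\ell$. This
event implies $W(a,b-L)$ for the ray $\gamma_v$, and also an independent event of
probability $Q(r)$. By Lemma~\ref{tube},
\begin{equation}\label{capbound}
\P[A_v]\le Ce^{-\alpha'(r'-r)}Q(r),\qquad\text{and so}\qquad
Q(r')\le Ce^{(n-\alpha')(r'-r)}Q(r).
\end{equation}
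With $r=0$ and $r'=\ell$, this settles the case $\alpha'>n$.

Suppose now that $\alpha'=n$, and take $r'=2r$. Let $\Gamma$ be the cap of radius
$e^{-a}$ in the definition of $Q(2r)$, and let $2\Gamma$ be the concentric cap of
twice the radius. Cover $2\Gamma$ by at most $Ce^{nr}$ caps of radius $e^{-b}$, and
let $N$ be the number of their centers $v$ for which $A_v$ occurs. Then
$\E[N]\le CQ(r)$.

Fix a center $v$ whose cap meets $\Gamma$, and take $\gamma=\gamma_v$. Let
$\Lambda$ be a large constant, let $m$ be an integer much larger than $\Lambda$,
and let $r\ge20m$. For $1\le j\le J=\lfloor r/(20m)\rfloor$ put $t_j=a+10mj$. Let
$\Gamma_j$ be a cap of radius $e^{-t_j}$ whose center makes an angle
$\Lambda e^{-t_j}$ with $v$. With $\delta_{j,k}=2\Lambda e^{k+1-t_j}$, define
\begin{align*}
H_j&=\{I_k\subset\OC^{-\delta_{j,k}}\text{ for all }a\le k<t_j-m\},\\
S_j&=\{B(\gamma(t_j),2m)\subset\OC\}\cap
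\{\text{some ray in $\Gamma_j$ is covered between $t_j$ and $\ell$}\}.
\end{align*}
At distance $t$ from $o$, a ray in $\Gamma_j$ is within $\Lambda e^{t-t_j}$ of
$\gamma(t)$. So on $H_j\cap S_j$, some ray in $\Gamma_j$ is covered between $a$ and
$\ell$. The caps $\Gamma_j$ lie in $2\Gamma$ and are more than $2e^{-b}$ apart.
Hence $N\ge M$, with $M$ as in Lemma~\ref{branches}.

We check the hypotheses of that lemma. All the events are increasing, and $H_j$ is
determined by $X\cap B(o,t_j)$. Let $\Delta_j$ be the part beyond distance $t_j$ of
the cone over $\Gamma_j$. Then $S_j$ is determined by $X\cap V_j$, where $V_j$ is
the $R_0$-neighborhood of $B(\gamma(t_j),2m)\cup\Delta_j$. The set $V_j$ lies
outside $B(o,t_j-3m)$ and within angle $Ce^{3m-t_j}$ of $v$. If $\Lambda$ is large,
the $R_0$-neighborhood of $\Delta_i$ stays at angle at least $e^{-t_i}$ from $v$.
Thus $V_j$ is disjoint from $V_i$ and from $B(o,t_i)$ for $i<j$, and we may take
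$U_j=B(o,t_j)\cup V_1\cup\dots\cup V_j$. By positive correlations and
\eqref{capbound},
$$\P[S_j]\ge c(m)\,Q(\ell-t_j)\ge c(m)\,Q(2r).$$

On $A_v\setminus H_j$, the event of Lemma~\ref{margin} occurs for some $I_k$ with
$a\le k<t_j-m$ and $\delta=\delta_{j,k}$. The events $W(a,k-L)$ and $W(k+L,b-L)$
also occur, and so does an event of probability $Q(r)$ beyond distance $b$. These
four events are independent. Therefore
$$\P[A_v\setminus H_j]\le Ce^{-nr}Q(r)\sum_{k<t_j-m}\sqrt{\delta_{j,k}}
\le Ce^{-m/2}e^{-nr}Q(r).$$
Sum the bound of Lemma~\ref{branches} over the centers whose caps meet $\Gamma$.
For every integer $k\ge1$ we get
$$Q(2r)\le\frac{\E[N]}k+\sum_v\P[A_v,\ N<k]
\le CQ(r)\Big(\frac1k+e^{-m/2}+\frac{C(m)\,k}{r\,Q(2r)}\Big).$$
So $Q$ satisfies \eqref{recursion} for $r_0\le r\le\ell/2$, with new constants. As
before, $Q(r)\le C/r$ whenever $r=2^ir_0\le\ell$. Taking the largest such $r$ and
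using \eqref{capbound} once more, we conclude that $Q(\ell)\le C/\ell$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJST} I.~Benjamini, J.~Jonasson, O.~Schramm and J.~Tykesson.
Visibility to infinity in the hyperbolic plane, despite obstacles.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} 6:323--342, 2009.

\bibitem{BS} I.~Benjamini and O.~Schramm. Percolation in the hyperbolic plane.
\emph{J. Amer. Math. Soc.} 14:487--507, 2001.

\bibitem{BDRS} T.~B\"uhler, B.~Dembin, R.~R.~Radhakrishnan and F.~Severo.
High-intensity Voronoi percolation on manifolds. arXiv:2503.21737, 2025.

\bibitem{BGR} T.~B\"uhler, A.~Gusakova and K.~Recke. Critical Poisson hyperplane
percolation in hyperbolic space has no unbounded cells. arXiv:2512.19425, 2025.

\bibitem{BT} T.~B\"uhler and C.~Th\"ale. The volume of hyperbolic Poisson zero
cells: critical divergence and exact second moment. arXiv:2604.05760, 2026.

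\bibitem{DM} V.~Dewan and S.~Muirhead. Upper bounds on the one-arm exponent for
dependent percolation models. \emph{Probab. Theory Related Fields} 185:41--88,
2023.

\bibitem{DH} M.~Dickson and M.~Heydenreich. Mean-field behaviour of the random
connection model on hyperbolic space. arXiv:2505.09025, 2025.

\bibitem{Gouere} J.-B.~Gou\'er\'e. Subcritical regimes in the Poisson Boolean model
of continuum percolation. \emph{Ann. Probab.} 36:1209--1220, 2008.

\bibitem{Gouezel} S.~Gou\"ezel. Local limit theorem for symmetric random walks in
Gromov-hyperbolic groups. \emph{J. Amer. Math. Soc.} 27:893--928, 2014.

\bibitem{H16} T.~Hutchcroft. Critical percolation on any quasi-transitive graph of
exponential growth has no infinite clusters. \emph{C. R. Math. Acad. Sci. Paris}
354:944--947, 2016.

\bibitem{H19} T.~Hutchcroft. Percolation on hyperbolic graphs.
\emph{Geom. Funct. Anal.} 29:766--810, 2019.

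\bibitem{H20} T.~Hutchcroft. The $L^2$ boundedness condition in nonamenable
percolation. \emph{Electron. J. Probab.} 25, 2020.

\bibitem{H22} T.~Hutchcroft. On the derivation of mean-field percolation critical
exponents from the triangle condition. \emph{J. Stat. Phys.} 189, 2022.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}.
Cambridge University Press, 2018.

\bibitem{Lyons} R.~Lyons. Diffusions and random shadows in negatively curved
manifolds. \emph{J. Funct. Anal.} 138:426--448, 1996.

\bibitem{MW} N.~Madras and C.~C.~Wu. Trees, animals, and percolation on hyperbolic
lattices. \emph{Electron. J. Probab.} 15:2019--2040, 2010.

\bibitem{T} J.~Tykesson. The number of unbounded components in the Poisson Boolean
model of continuum percolation in hyperbolic space.
\emph{Electron. J. Probab.} 12:1379--1401, 2007.

\bibitem{TC} J.~Tykesson and P.~Calka. Asymptotics of visibility in the hyperbolic
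plane. \emph{Adv. in Appl. Probab.} 45:332--350, 2013. arXiv:1012.5220.

\end{thebibliography}
\end{document}
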